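\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gld}{gldim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\s}{\subseteq}
\newcommand{\vn}{\varnothing}
\newcommand{\free}[1]{\langle #1 \rangle}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Structure algebras of arbitrary finite solutions]{The structure monoid and algebra
of an arbitrary finite set-theoretic solution of the Yang--Baxter equation}
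\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 16T25, 16P90; Secondary: 16N60, 16R20, 16S36, 16S37}
\keywords{Yang--Baxter equation, degenerate solution, structure monoid, growth, rack}

\begin{document}
\begin{abstract}
The structure algebra $K[M(X,r)]$ of a finite left non-degenerate solution $(X,r)$ of the
Yang--Baxter equation is known to have Gelfand--Kirillov dimension at most $|X|$. We consider all
finite solutions, assuming neither non-degeneracy nor bijectivity, and prove that either the monoid
$M(X,r)$ contains a free submonoid of rank two, or the same sharp bound holds. It follows that a
left or right Noetherian structure algebra is always a PI-algebra.

To every finite bijective solution we attach a rack with positive integer weights, which determines
the actions of the braid groups on the powers of $X$. We deduce that the Hilbert series of
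$K[M(X,r)]$ is rational, and that this algebra is Noetherian, or PI, or of finite Gelfand--Kirillov
dimension exactly when the solution is non-degenerate. Finally, for every finite bijective solution,
cancellativity of $M(X,r)$, primeness of $K[M(X,r)]$ and finiteness of its global dimension are each
equivalent to $r^2=\id$.
\end{abstract}
\maketitle

\section*{Introduction}

A set-theoretic solution of the Yang--Baxter equation, or briefly a solution, is a non-empty set $X$
with a map $r\colon X\times X\to X\times X$ such that
\[(r\times{\id})\circ({\id}\times r)\circ(r\times{\id})
=({\id}\times r)\circ(r\times{\id})\circ({\id}\times r).\]
Their systematic study was suggested by Drinfeld \cite{Dr}. Write $r(x,y)=(\lambda_x(y),\rho_y(x))$.
The solution is finite if $X$ is finite, bijective if $r$ is bijective, and involutive if $r^2=\id$.
It is left (respectively right) non-degenerate if all $\lambda_x$ (respectively all $\rho_x$) are
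bijective. Following Etingof, Schedler, and Soloviev \cite{ESS} and Gateva-Ivanova and Van den Bergh
\cite{GVdB}, one investigates a solution through its structure monoid
\[M=M(X,r)=\free{X\mid xy=\lambda_x(y)\rho_y(x)\text{ for }x,y\in X}\]
and its structure algebra $K[M]$ over a field $K$.

For finite involutive non-degenerate solutions, $K[M]$ is a Noetherian PI-domain of finite global
dimension \cite{GVdB}. Jespers, Kubat, and Van Antwerpen \cite[Theorem~4.5]{JKV} proved that, for a
finite bijective left non-degenerate solution, $K[M]$ is a finite module over a commutative affine
subalgebra, and a Noetherian PI-algebra with $\GK K[M]\le|X|$. Under the same hypotheses they showed
that $r$ is involutive if and only if $M$ is cancellative, which settled a conjecture of
Gateva-Ivanova \cite{Ga}. Equivalently, $K[M]$ is prime, or a domain, or of finite global dimension
\cite[Theorem~4.6]{JKV}. Later work dispensed with bijectivity: for every finite left non-degenerate
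solution, $K[M]$ is a left Noetherian PI-algebra with $\GK K[M]\le|X|$. This is due to Colazzo,
Jespers, Van Antwerpen, and Verwimp \cite{CJVV} and to Colazzo, Jespers, Kubat, and Van Antwerpen
\cite{CJKV}. Growth series of several non-degenerate solutions were computed by Dietzel,
Feingesicht, and Lebed \cite{DFL}.

These results rest on a bijective $1$-cocycle from $M$ to a derived monoid \cite{So,LYZ,LV}.
Ced\'o, Jespers, and Verwimp \cite{CJV} constructed this cocycle for all solutions, and showed that
for finite $X$ it is bijective only in the left non-degenerate case. Beyond that case, the results
known to us concern special families. These include idempotent solutions \cite{Le}, solutions coming
from higher-rank graphs \cite{Ya}, and solutions whose maps $\rho_y$ all coincide \cite{CJKV}. The
last paper also poses the problem of deciding when a structure algebra is left or right Noetherian.

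In this paper we remove the non-degeneracy hypothesis. The solution $r=\id$, for which $M$ is free,
shows that free submonoids are an obstruction to any bound on the dimension. Our main result,
Theorem~\ref{thm:main}, says that there is no other obstruction: \emph{for every finite solution,
either $M$ contains a free submonoid of rank two, or $\GK K[M]\le|X|$.} In particular, $M$ never has
intermediate growth, and a one-sided Noetherian structure algebra is PI. In Section~\ref{sec:1} we
reduce to words on which the braid groups act. In Section~\ref{sec:2} we use Ramsey's theorem to
extract from long words certain rigid words, called flat, which replace the powers of generators in
the derived monoid. The theorem is proved in Section~\ref{sec:3}, by induction on the
Cantor--Bendixson rank of infinite flat words.

In Section~\ref{sec:4} we construct a rack solution $(Y,s)$ with weights for an arbitrary finite
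bijective solution. Every braid group orbit in $X^n$ is isomorphic to one in $Y^n$, and the weights
give the multiplicities (Theorem~\ref{thm:rack}). For non-degenerate solutions this is the
construction of Soloviev \cite{So} and Lu, Yan, and Zhu \cite{LYZ}. For involutive solutions it is a
counterpart, for permutation actions, of the classification of unitary involutive $R$-matrices by
Lechner, Pennig, and Wood \cite{LPW}.

Section~\ref{sec:5} contains the applications to finite bijective solutions. The Hilbert series of
$K[M]$ is rational and its exponential growth rate is an integer. Each of the finiteness properties
in \cite[Theorem~4.5]{JKV} is \emph{equivalent} to non-degeneracy (Theorem~\ref{thm:nondeg}), which
solves the problem from \cite{CJKV} for bijective solutions. The characterizations of involutivity
by cancellativity, primeness and global dimension hold without non-degeneracy
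(Theorem~\ref{thm:inv}), whereas the one by absence of zero divisors does not
(Example~\ref{ex:zero}).

\section{Preliminaries}\label{sec:1}

Throughout, $(X,r)$ is a finite solution, $d=|X|$, $M=M(X,r)$ and $K$ is a field. We denote by $X^*$
the free monoid on $X$, by $X^n$ the set of words of length $n$, and by $X^\omega$ the compact space
of infinite words $\xi=\xi_1\xi_2\dotsm$. A word $w$ is split after its $k$th letter as
$w=w_{\le k}w_{>k}$, and $w_{<k}$, $w_{\ge k}$ have the analogous meaning. An infinite word is
periodic if it has the form $c^\infty=ccc\dotsm$, and eventually periodic if one of its tails is
periodic. Equality of words is meant letter by letter, unless we say that it holds in $M$.

Let $r_i\colon X^n\to X^n$ apply $r$ to the letters in positions $i$ and $i+1$. These maps define an
action of the positive braid monoid. Moving a word $u$ across a word $v$ by means of $|u||v|$ such
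maps gives a pair of words
\[r(u,v)=(\lambda_u(v),\rho_v(u)),\qquad|\lambda_u(v)|=|v|,\qquad|\rho_v(u)|=|u|,\]
with $uv=\lambda_u(v)\rho_v(u)$ in $M$. By construction,
\begin{equation}\label{eq:cross}
\lambda_{uv}=\lambda_u\lambda_v,\qquad
\lambda_u(vw)=\lambda_u(v)\lambda_{\rho_v(u)}(w),\qquad
\rho_w(uv)=\rho_{\lambda_v(w)}(u)\rho_w(v).
\end{equation}
In particular, $\lambda_u$ respects prefixes and extends to a continuous map on $X^\omega$. The
Yang--Baxter equation implies that $\lambda_u$ and $\rho_u$ commute with all $r_i$ and depend only
on the image of $u$ in $M$ (see \cite{GM} or \cite[Section~2]{Le}). We use these facts without
further reference.

Let $\varepsilon_n\colon X^n\to X^n$ be the idempotent power of the full twist
$(r_1\dotsm r_{n-1})^n$; it is the identity for $n\le1$. We call the words in
$C_n=\varepsilon_n(X^n)$ \emph{reversible} and put $C=\bigcup_{n\ge0}C_n$. An infinite word is
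reversible if all its prefixes are. If $r$ is bijective then $C=X^*$. If $r$ is idempotent then $C$
is the set of normal words of \cite{Le}.

\begin{lem}\label{lem:core}
The following properties hold:
\begin{enumerate}
\item each element of $M$ is represented by a reversible word.
\item each $r_i$ permutes $C_n$, and each $\lambda_u$ and $\rho_u$ maps $C_n$ into itself.
\item factors of reversible words are reversible.
\end{enumerate}
\begin{proof}
We have $w=\varepsilon_n(w)$ in $M$, which gives (1). The full twist is central in the positive
braid monoid and is right divisible by every generator. Hence $\varepsilon_n$ commutes with $r_i$,
as well as with $\lambda_u$ and $\rho_u$, so these maps preserve $C_n$. Moreover,
$\varepsilon_n=\beta r_i$ for some map $\beta$, and $\varepsilon_n$ is the identity on $C_n$. Thus
$r_i$ is injective on $C_n$, and (2) follows. If $uvw\in C$ then, by (2), some power of the full
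twist on the letters of $v$ fixes $uvw$. So $v$ is a periodic point of this twist, and therefore
$\varepsilon_{|v|}(v)=v$.
\end{proof}
\end{lem}

Consequently, the braid group $B_n$ acts on $C_n$. We write $\mc{O}(w)$ for the orbit of $w\in C_n$.
All its words are equal in $M$. Replacing a factor $v$ of $w$ by a word from $\mc{O}(v)$ produces a
word of $\mc{O}(w)$. Note also that the map $(u,v)\mapsto r(u,v)$ is injective on the pairs with
$uv\in C$.

\section{Flat words}\label{sec:2}

The next two lemmas will be applied both to $C$ and to an auxiliary set of words. So we define a
\emph{braided language} over a finite alphabet $Z$ to be a set $L\s Z^*$, closed under taking
factors, with a permutation $s$ of $L\cap Z^2$ such that the corresponding maps $s_i$ preserve
$L\cap Z^n$ and satisfy the braid relations there. By Lemma~\ref{lem:core}, $(C,r)$ is an example.

Let $T_{i,n}=s_{n-1}\dotsm s_{i+1}s_i$ be the map that moves the $i$th letter to position $n$. Since
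$T_{i,n}s_k=s_{k-1}T_{i,n}$ for $i<k<n$, we have
\begin{equation}\label{eq:T}
s_{n-1}T_{i,n-1}T_{j,n}=T_{i,n}T_{j,n}=T_{j-1,n-1}T_{i,n}\qquad\text{for }i<j\le n.
\end{equation}
For $w\in L\cap Z^n$ let $\partial_iw$ be $T_{i,n}(w)$ with its last letter erased. These are face
maps familiar from Yang--Baxter homology \cite{CES}. By \eqref{eq:T},
$\partial_i\partial_j=\partial_{j-1}\partial_i$ for $i<j$. Hence every set of positions of $w$
determines a \emph{face} of $w$, obtained by removing the other positions in any order. Each face is
a prefix of a word in the orbit of $w$.

We call $w\in L$ \emph{flat} if all $\partial_iw$ coincide. For $L=C$ and $w=x_1\dotsm x_n$ this
means that
\[\lambda_{x_i}(x_{i+1}\dotsm x_n)=x_i\dotsm x_{n-1}\qquad\text{for all }i<n.\]
The same description, with $s$ in place of $r$, holds in general. It shows that factors of flat
words are flat. An infinite word is flat if all its prefixes are flat words of $L$.

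\begin{lem}\label{lem:ramsey}
For each $t\ge1$, every sufficiently long word of a braided language has a flat face of length $t$.
\begin{proof}
Colour each set of $t-1$ positions by the face it determines. Ramsey's theorem provides a set of $t$
positions whose subsets of size $t-1$ all have the same colour. The corresponding face is flat.
\end{proof}
\end{lem}

\begin{lem}\label{lem:ribbon}
Let $\xi$ be an infinite flat word of a braided language $(L,s)$ over $Z$. Then there exist maps
$\alpha_n\colon\mb{Z}\to Z$ for $n\ge2|Z|$, with a common period $c\le|Z|$, such that
$\alpha_n(0)=\xi_n$, each word $\xi_{<n}\alpha_n(i)$ lies in the orbit of $\xi_{\le n}$, and
\begin{equation}\label{eq:ribbon}
s(\alpha_n(i),\alpha_{n+1}(j))=(\alpha_n(j),\alpha_{n+1}(i+1))\qquad\text{for all }i,j\in\mb{Z}.
\end{equation}
\begin{proof}
By flatness, for $0\le a<n$ we may write $T_{n-a,n}(\xi_{\le n})=\xi_{<n}x_n(a)$ with $x_n(a)\in Z$.
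Clearly $x_n(0)=\xi_n$. Apply \eqref{eq:T}, with $n+1$ in place of $n$ and with $i=n-a$ and
$j=n+1-b$, to the word $\xi_{\le n+1}$. Comparing the last two letters, we get
\begin{equation}\label{eq:partial}
s(x_n(a),x_{n+1}(b))=(x_n(b),x_{n+1}(a+1))\qquad\text{for }0\le b\le a<n.
\end{equation}
The map $s$ is injective. Using \eqref{eq:partial} first with $a=n-1$ and then with $b=0$, we see
that for $0\le k,l<n$ the three equalities
\[x_{n+1}(k)=x_{n+1}(l),\qquad x_n(k)=x_n(l),\qquad x_{n+1}(k+1)=x_{n+1}(l+1)\]
are equivalent. So the relation $k\equiv l$, defined by $x_n(k)=x_n(l)$, does not depend on $n>k,l$,
and $k\equiv l$ holds if and only if $k+1\equiv l+1$. Two of the numbers $0,\dotsc,|Z|$ are related.
Hence there is $1\le c\le|Z|$ with $k\equiv k+c$ for all $k\ge0$. For $n\ge2|Z|$ let $\alpha_n$ be
the $c$-periodic extension of $x_n$. To obtain \eqref{eq:ribbon}, use \eqref{eq:partial} with the
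representatives $c\le a<2c$ of $i$ and $0\le b<c$ of $j$ modulo $c$.
\end{proof}
\end{lem}

We now derive a recurrence property, which will make up for the lack of surjectivity of the maps
$\lambda_x$.

\begin{lem}\label{lem:rec}
Suppose that an infinite reversible word has pairwise disjoint factors $g_1,g_2,\dotsc$, all
beginning with the same word $u$ of length $t\ge1$. Then $u\in\lambda_{g_i}(X^t)$ for some $i$.
\begin{proof}
Call $v\in X^t$ bad if $v\notin\lambda_v(X^t)$. If $vz$ is reversible then there is a unique
$z'v'\in\mc{O}(vz)$ with $r(z',v')=(v,z)$. We say that $v'$ is obtained by sliding $v$ across $z$.
If $v'$ is not bad then
\begin{equation}\label{eq:bad}
v=\lambda_{z'}(v')\in\lambda_{z'v'}(X^t)=\lambda_{vz}(X^t)\s\lambda_v(X^t).
\end{equation}
In particular, sliding preserves badness.

Assume that the lemma fails. By \eqref{eq:bad}, sliding $u$ to the end of $g_i$ produces a bad word,
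for every $i$. So there are reversible words with arbitrarily many disjoint bad factors. Sliding
these factors next to each other, we obtain reversible words $v_1\dotsm v_m$ with all $v_i$ bad and
$m$ arbitrarily large.

Let $Z=X^t$, and let $L$ consist of the sequences $(v_m,\dotsc,v_1)$ of elements of $Z$ such that
$v_1\dotsm v_m\in C$. Put $s(z,v)=(v',z')$, with $v',z'$ as above. Up to reversing the order, $s$ is
the inverse of the crossing of two blocks of length $t$, so $(L,s)$ is a braided language. The
letters of a face of a word of $L$ arise from letters of that word by sliding. Hence
Lemma~\ref{lem:ramsey} and K\"onig's lemma give an infinite flat word $\xi$ of $L$ all of whose
letters are bad. For large $n$, \eqref{eq:ribbon} yields
$s(\alpha_n(-1),\xi_{n+1})=(\xi_n,\xi_{n+1})$, that is,
$r(\xi_{n+1},\xi_n)=(\xi_{n+1},\alpha_n(-1))$. Thus $\xi_{n+1}$ is not bad, a contradiction.
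\end{proof}
\end{lem}

\section{Growth of the monoid $M(X,r)$ and its algebra}\label{sec:3}

Let $\Xi\s X^\omega$ be the set of infinite flat words of $(C,r)$. It is compact and contains all
tails of its elements. It is mapped into itself by each $\lambda_u$, because $\lambda_u$ preserves
$C$ and commutes with the face maps. Flatness gives
\begin{equation}\label{eq:flat}
\lambda_a(\zeta)=a\zeta\qquad\text{whenever }a\in X^*\text{ and }a\zeta\in\Xi.
\end{equation}
\emph{Until Theorem~\ref{thm:main} we assume that $M$ has no free submonoid of rank two.}

\begin{lem}\label{lem:periodic}
Every word in $\Xi$ is eventually periodic, and $\Xi$ contains at most $d$ periodic words.
\begin{proof}
Consider the finite directed graph whose vertices are the maps $\alpha\colon\mb{Z}\to X$ of period
$d!$, with an arrow $\alpha\to\beta$ whenever
\[r(\alpha(i),\beta(j))=(\alpha(j),\beta(i+1))\qquad\text{for all }i,j\in\mb{Z}.\]
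Label this arrow by $\alpha(0)$. By Lemma~\ref{lem:ribbon}, for $\xi\in\Xi$ the tail $\xi_{\ge2d}$
is the label of a path $\alpha_{2d}\to\alpha_{2d+1}\to\dotsb$. Conversely, taking $j=0$ above shows
that the label $\zeta$ of any infinite path satisfies $\lambda_{\zeta_k}(\zeta_{>k})=\zeta_{\ge k}$
for all $k$.

Suppose that two closed paths at a vertex $\alpha$ have distinct labels $u,v$ of equal length. Then
$\lambda_w(u^\infty)=wu^\infty$ for every product $w$ of copies of $u$ and $v$. Words that are equal
in $M$ have the same length and the same map $\lambda_w$. So $u$ and $v$ freely generate a submonoid
of $M$, which is excluded. It follows that the labels of any two closed paths at $\alpha$ commute,
and thus all of them are powers of one word $c_\alpha$. If the path of $\xi\in\Xi$ visits $\alpha_n$
infinitely often, as it does for all large $n$, then $\xi_{\ge n}=c_{\alpha_n}^\infty$. This proves
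the first claim. It also shows that every periodic word in $\Xi$ equals $c_\alpha^\infty$ for some
vertex $\alpha$ lying on a closed path.

It remains to show that such a vertex is determined by $\alpha(0)$. Let $\gamma\to\alpha$ and
$\alpha'\to\beta$ be arrows with $\alpha(j)=\alpha'(j)=x$, and put $w=\gamma(j-1)\,x\,\beta(j)$.
Then $r_2r_1(w)=\gamma(j)\,x\,\beta(j+1)=r_1r_2(w)$, and therefore
\[r_1r_2r_1(w)=\gamma(j)\,\alpha(j+1)\,\beta(j+1),\qquad
r_2r_1r_2(w)=\gamma(j)\,\alpha'(j+1)\,\beta(j+1).\]
Hence $\alpha(j+1)=\alpha'(j+1)$. By induction and periodicity, $\alpha=\alpha'$.
\end{proof}
\end{lem}

Thus $\Xi$ is a countable compact space. Let $\Xi^{(\delta)}$, for ordinals $\delta$, be its
Cantor--Bendixson derivatives: $\Xi^{(0)}=\Xi$, the set $\Xi^{(\delta+1)}$ consists of the
non-isolated points of $\Xi^{(\delta)}$, and one takes intersections at limit ordinals. These sets
are closed and eventually empty. The \emph{rank} of $\xi$ is the largest $\delta$ with
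$\xi\in\Xi^{(\delta)}$. By compactness, the rank attains a maximum on every non-empty closed subset
of $\Xi$, and does so at finitely many points only.

For $u\in X^*$ define the open subset $U_u=\{\xi\in\Xi:u\xi_{\le2d}\in C\}$ of $\Xi$.

\begin{lem}\label{lem:lambda}
Let $u\in X^*$, $\xi\in U_u$ and $\eta=\lambda_u(\xi)$.
\begin{enumerate}
\item The rank of $\eta$ is at least the rank of $\xi$.
\item If $p\ge0$ and $\eta_{>p}$ is periodic then $\xi_{>p}$ is periodic.
\item If $\eta$ is periodic then $\xi$ is its only preimage under $\lambda_u$ in $U_u$.
\end{enumerate}
\begin{proof}
Put $u_k=\rho_{\xi_{\le k}}(u)$, so that $u_0=u$ and $r(u_k,\xi_{k+1})=(\eta_{k+1},u_{k+1})$. We
first show that all words $u_k\xi_{k+1}$ are reversible. For $k<2d$ they are factors of words in
$\mc{O}(u\xi_{\le2d})$. Let $\alpha_n$ be as in Lemma~\ref{lem:ribbon}. It suffices to prove that
$u_{n-1}\alpha_n(i)\in C$ for all $n\ge2d$ and all $i$. For $n=2d$ this follows by moving $u$ across
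$\xi_{<n}$ in the reversible word $u\xi_{<n}\alpha_n(i)$. The inductive step follows from
Lemma~\ref{lem:core}(2), because \eqref{eq:cross} and \eqref{eq:ribbon} give
\[\rho_{\xi_{n+1}}(u_{n-1}\alpha_n(i))=\rho_{\xi_n}(u_{n-1})\,\alpha_{n+1}(i+1)
=u_n\alpha_{n+1}(i+1).\]
Since crossings are injective on reversible words, we conclude that
\begin{equation}\label{eq:back}
\text{the pair }(\eta_{k+1},u_{k+1})\text{ determines the pair }(u_k,\xi_{k+1}).
\end{equation}

In particular, $\eta$ and $u_k$ determine $\xi_{\le k}$, for every $k$. So the fibres of the
continuous map $\lambda_u\colon U_u\to\Xi$ have at most $d^{|u|}$ elements. Such a map sends a limit
point of a set to a limit point of its image. As $U_u$ is open, induction on $\delta$ gives
$\lambda_u(U_u\cap\Xi^{(\delta)})\s\Xi^{(\delta)}$. This is (1).

By Lemma~\ref{lem:periodic}, $\xi$ is eventually periodic, and hence so is the sequence $(u_k)$.
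Under the hypothesis of (2), choose a period $q$ of $\eta_{>p}$ such that $u_{k+q}=u_k$ for all
large $k$. Descending induction, based on \eqref{eq:back}, gives
$(u_{k+q},\xi_{k+q+1})=(u_k,\xi_{k+1})$ for all $k\ge p$. This proves (2). For $p=0$ it also shows
that $u_k=u$ whenever $q$ divides $k$. So any two preimages of a periodic word $\eta$ have the same
$u_k$ for infinitely many $k$, and (3) follows.
\end{proof}
\end{lem}

To obtain uniform bounds we work with sequences of words. Fix a non-principal ultrafilter on the
positive integers; the phrase ``for almost all $n$'' and all limits refer to it. Let $\bw=(w_n)$ be
a sequence of reversible words, defined for almost all $n$. Denote by $\Xi(\bw)$ the set of
$\xi\in\Xi$ such that, for each $k$, the word $\xi_{\le k}$ is a prefix of a word in $\mc{O}(w_n)$
for almost all $n$. This set is closed. Put $\Xi_\delta(\bw)=\Xi(\bw)\cap\Xi^{(\delta)}$. We call
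$\bv=(v_n)$ a \emph{remainder} of $\bw$, with prefixes $u_n$, if $u_nv_n\in\mc{O}(w_n)$ for almost
all $n$. A remainder of a remainder of $\bw$ is again a remainder of $\bw$.

\begin{lem}\label{lem:transport}
Let $\bv$ be a remainder of $\bw$ with prefixes $u_n$, and suppose that $\Xi_{\delta+1}(\bw)=\vn$.
Then $\Xi_{\delta+1}(\bv)=\vn$. Moreover, for each $\xi\in\Xi_\delta(\bv)$ there is
$\eta\in\Xi_\delta(\bw)$ such that $\xi\in U_{u_n}$ and $\lambda_{u_n}(\xi)=\eta$ for almost
all $n$.
\begin{proof}
Let $\xi\in\Xi(\bv)$ and $k\ge1$. For almost all $n$ the word $u_n\xi_{\le k}$, and hence also
$\lambda_{u_n}(\xi_{\le k})$, is a prefix of a word in $\mc{O}(w_n)$. Thus $\xi\in U_{u_n}$ for
almost all $n$, and $\eta=\lim\lambda_{u_n}(\xi)$ belongs to $\Xi(\bw)$. As the derivatives of $\Xi$
are closed, Lemma~\ref{lem:lambda}(1) shows that the rank of $\xi$ is at most that of $\eta$, which
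is at most $\delta$. If $\xi$ has rank $\delta$ then $\eta$ is an isolated point of
$\Xi^{(\delta)}$, and this set contains almost all $\lambda_{u_n}(\xi)$. So almost all of them are
equal to $\eta$.
\end{proof}
\end{lem}

The key step is that the non-periodic words of highest rank disappear once a suitable prefix,
independent of $n$, is removed.

\begin{prop}\label{prop:clean}
If $\Xi_{\delta+1}(\bw)=\vn$ then $\bw$ has a remainder $\bv$, with a prefix independent of $n$,
such that all words in $\Xi_\delta(\bv)$ are periodic.
\begin{proof}
The set $\Xi_\delta(\bw)$ is finite. So, for some $p$, it is contained in
$F=\{\xi\in\Xi:\xi_{>p}\text{ is periodic}\}$. By Lemmas~\ref{lem:transport} and
\ref{lem:lambda}(2), we have $\Xi_\delta(\bv)\s F$ for every remainder $\bv$ of $\bw$. The set $F$
is finite by Lemma~\ref{lem:periodic}. Choose $t\ge1$ such that its words have pairwise distinct
prefixes of length $t$.

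Suppose that the assertion is false, and put $\bv^1=\bw$. Given $\bv^i$, choose a non-periodic word
$\xi^i\in\Xi_\delta(\bv^i)$, let $b_i$ be its prefix of length $p+t$, and let $\bv^{i+1}$ be a
remainder of $\bv^i$ with prefix $b_i$. The infinite word $b_1b_2\dotsm$ is reversible. There are a
word $\xi\in F$ and an infinite set $I$ such that $\xi^i=\xi$ for all $i\in I$. Write $\xi=a\zeta$
with $|a|=p$, and put $z=\zeta_{\le t}$. Then $\zeta$ is a periodic word in $F$, and $b_i=az$ for
$i\in I$. For $i<j$ in $I$ define
\[g_{ij}=zb_{i+1}\dotsm b_{j-1}.\]
We have $g_{ij}ag_{jk}=g_{ik}$ for $i<j<k$ in $I$. By Ramsey's theorem, after shrinking $I$, all
$\lambda_{g_{ij}}$ induce the same map $\gamma$ on $X^t$. Thus $\gamma\lambda_a\gamma=\gamma$.
Lemma~\ref{lem:rec}, applied to the factors $g_{ij}$ with $i,j$ consecutive in $I$, gives
$z\in\gamma(X^t)$. Together with \eqref{eq:flat}, this yields
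\[\gamma(\xi_{\le t})=\gamma\lambda_a(z)=z.\]

Now fix $i<j$ in $I$ and put $g=g_{ij}$. The sequence $\bv'=(gv^j_n)$ is a remainder of $\bv^i$ with
prefix $a$, and $\bv^j$ is a remainder of $\bv'$ with prefix $g$. Since $\xi\in\Xi_\delta(\bv^j)$,
Lemma~\ref{lem:transport} shows that $\xi\in U_g$ and $\lambda_g(\xi)\in\Xi_\delta(\bv')\s F$. The
word $\lambda_g(\xi)$ begins with $z$, so it equals $\zeta$ by the choice of $t$. By
Lemma~\ref{lem:lambda}(2), $\xi$ is periodic, a contradiction.
\end{proof}
\end{prop}

\begin{thm}\label{thm:main}
Let $(X,r)$ be an arbitrary finite solution of the Yang--Baxter equation and let $M=M(X,r)$. Then
exactly one of the following holds:
\begin{enumerate}
\item $M$ contains a free submonoid of rank two.
\item $M$ is a finite union of sets $a_0\free{c_1}a_1\dotsm\free{c_h}a_h$ with $a_i,c_i\in M$ and
$h\le|X|$.
\end{enumerate}
In the second case $\GK K[M]\le|X|$ for every field $K$.
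\begin{proof}
Call a set $a_0\free{c_1}a_1\dotsm\free{c_h}a_h$ a pattern of height $h$. It has at most $(n+1)^h$
elements of length at most $n$. So (2) implies the bound on the dimension and excludes (1).

Assume that (1) fails. We claim that, for every sequence $\bw$ of reversible words, almost all $w_n$
represent elements of a single pattern. More precisely, its height can be taken to be $0$ if
$\Xi(\bw)=\vn$. Otherwise, let $\delta$ be the highest rank occurring in $\Xi(\bw)$; then the height
can be taken to be at most the number of periodic words of rank at most $\delta$ in $\Xi$.

If $\lim|w_n|=\infty$ then Lemma~\ref{lem:ramsey} gives, for each $k$, a flat word of length $k$
that is a face of almost all $w_n$. By K\"onig's lemma, $\Xi(\bw)\ne\vn$. Hence, if $\Xi(\bw)=\vn$
then almost all $w_n$ are equal, as claimed.

For the other sequences we use induction on $\delta$. Let $m$ be the number of periodic words of
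rank $\delta$ in $\Xi$, and take $\bv$ as in Proposition~\ref{prop:clean}. Then
$|\Xi_\delta(\bv)|\le m$. Suppose that $\Xi_\delta(\bv)$ contains a word $\xi=c^\infty$. Choose
$c^{k_n}v'_n\in\mc{O}(v_n)$ with $k_n$ as large as possible. No word of $\mc{O}(v'_n)$ begins with
$c$, so $\xi\notin\Xi(\bv')$. Lemma~\ref{lem:transport} provides a map
$\Xi_\delta(\bv')\to\Xi_\delta(\bv)$. By Lemma~\ref{lem:lambda}(2) and (3), all words of
$\Xi_\delta(\bv')$ are periodic and this map is injective. Its image does not contain $\xi$. Indeed,
$\xi\in U_{c^k}$ and $\lambda_{c^k}(\xi)=\xi$ for all $k$ by \eqref{eq:flat}, so the only possible
preimage of $\xi$ is $\xi$ itself. Therefore $|\Xi_\delta(\bv')|<|\Xi_\delta(\bv)|$.

After $l\le m$ such steps we obtain words $a,c_1,\dotsc,c_l$ and a remainder $\bv''$ with
$\Xi_\delta(\bv'')=\vn$ such that, in $M$,
\[w_n\in a\free{c_1}\dotsm\free{c_l}v''_n\qquad\text{for almost all }n.\]
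The claim holds for $\bv''$ by induction, and so it holds for $\bw$.

By Lemma~\ref{lem:periodic}, the height in the claim is at most $d$. Enumerate the patterns of
height at most $d$. If no finite number of them covered $M$, we could choose, by
Lemma~\ref{lem:core}(1), a reversible word $w_n$ representing an element outside the first $n$
patterns. The sequence $(w_n)$ would contradict the claim.
\end{proof}
\end{thm}

The bound is attained by the flip $r(x,y)=(y,x)$.

\begin{cor}\label{cor:noeth}
Let $(X,r)$ be an arbitrary finite solution and let $M=M(X,r)$. If $K[M]$ has subexponential growth,
or is a PI-algebra, or is left or right Noetherian, then $\GK K[M]\le|X|$. In the Noetherian case,
$K[M]$ is a PI-algebra that embeds in a matrix algebra over a field, and $\GK K[M]$ is an integer.
\begin{proof}
Affine PI-algebras have finite Gelfand--Kirillov dimension \cite[Chapter~10]{KL}, and one-sided
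Noetherian locally finite $\mb{N}$-graded algebras have subexponential growth \cite{SZ}. So each
hypothesis excludes case (1) of Theorem~\ref{thm:main}. By \cite[Theorem~3.1]{GJO}, the algebra of a
finitely generated monoid with homogeneous relations is PI, provided it is right (or, by symmetry,
left) Noetherian and of finite Gelfand--Kirillov dimension. As in \cite[Corollary~3.2]{GJO}, the
embedding then follows from Anan'in's theorem \cite{An}, and the integrality from Markov's theorem
on affine subalgebras of matrix algebras (see \cite[Section~12.10]{KL}).
\end{proof}
\end{cor}

\section{The rack solution associated to a bijective solution}\label{sec:4}

In this section $r$ is bijective. Thus all words are reversible, and the elements of $M$ of length
$n$ are the $B_n$-orbits in $X^n$. Two words, or two elements of $M$, say $u$ and $v$, are called
\emph{compatible} if $uM\cap vM\ne\vn$.

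\begin{lem}\label{lem:image}
Words $u$ and $v$ are compatible if and only if $v\in\lambda_u(X^{|v|})$.
\begin{proof}
If $v=\lambda_u(z)$ then $uz=v\rho_z(u)$ in $M$. Conversely, let $w=vv'$ be a non-empty word that
equals $uu'$ in $M$. Lemma~\ref{lem:rec}, applied to $w^\infty$ with all $g_i$ equal to $w$, gives
$w\in\lambda_w(X^{|w|})$. Taking prefixes, we get $v\in\lambda_w(X^{|v|})\s\lambda_u(X^{|v|})$.
\end{proof}
\end{lem}

The monoid $M$ need not be left cancellative, but it has the following weaker property.

\begin{lem}\label{lem:cancel}
If $wu$ and $wv$ are compatible then so are $u$ and $v$.
\begin{proof}
We may assume that $w=x$ is a letter and, after extending $u$, that $xu\in xvM$. Let $\hat\lambda$
refer to the solution $(X,r^{-1})$, whose crossings are inverse to those of $r$. Choose a word $f$
with $|\hat\lambda_f(X)|$ minimal. Then, for all words $y$ and $y'$, the map $\hat\lambda_y$ is
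injective on $\hat\lambda_{y'f}(X)$.

Write $r(x,u)=(u',x')$. By Lemma~\ref{lem:image}, there is a word $z$ with $\lambda_{x'}(z)=x'f$,
and $uz\in\lambda_u(X^n)$ for $n=|uz|$. Hence
\[u'x'f=\lambda_x(uz)\in\lambda_{xu}(X^n)\s\lambda_x\lambda_v(X^n).\]
So $u'x'f=\lambda_x(u_1z_1)$, where $|u_1|=|u|$ and $u_1z_1$ is compatible with $v$. This means that
$r(x,u_1)=(u',x_1)$ and $\lambda_{x_1}(z_1)=x'f$ for some $x_1\in X$. Undoing the crossings, we find
that $x'$ and $x_1$ lie in $\hat\lambda_{x'f}(X)$, and that
$\hat\lambda_{u'}(x')=x=\hat\lambda_{u'}(x_1)$. Thus $x'=x_1$, whence $r(x,u)=r(x,u_1)$ and $u=u_1$.
Therefore $u$ is compatible with $v$.
\end{proof}
\end{lem}

Let $\Lambda$ be the finite monoid of transformations of $X\cup X^2$ induced by the maps
$\lambda_w$. Fix a word $e$ such that $\lambda_e$ lies in the minimal ideal of $\Lambda$. Then
$|\lambda_e(X)|$ and $|\lambda_e(X^2)|$ are as small as possible, and $\lambda_e\Lambda$ is a
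minimal right ideal. Put
\[Y=\lambda_e(X)\qquad\text{and}\qquad R=\{\lambda_{ew}|_X:w\in X^*\}.\]
Each $g\in R$ maps $X$ onto $Y$ and permutes $Y$. For any $g,h\in R$ there is a word $w$ with
$g\lambda_w=h$. For $g\in R$ define $\pi_g\colon X^*\to Y^*$ by
\[\pi_g(x_1\dotsm x_n)=y_1\dotsm y_n,\qquad\text{where }y_k=g\lambda_{x_1\dotsm x_{k-1}}(x_k).\]
This is the guitar map of \cite{So,LYZ,LV}, followed by $g$ in each coordinate. Clearly,
\begin{equation}\label{eq:cocycle}
\pi_g(uv)=\pi_g(u)\pi_{g\lambda_u}(v).
\end{equation}

\begin{lem}\label{lem:inj}
If $g\in R$ and $u,v$ are compatible words with $\pi_g(u)=\pi_g(v)$ then $u=v$.
\begin{proof}
The words have the same length, which we may assume to be positive. Let $x$ and $y$ be their first
letters, and let $w\in uM\cap vM$. By Lemma~\ref{lem:image}, $x$ and $y$ belong to
$\lambda_{we}(X)$. By the minimality of $|\lambda_e(X)|$, the map $g$ is injective on this set. So
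$x=y$. The result follows by induction from Lemma~\ref{lem:cancel} and \eqref{eq:cocycle}.
\end{proof}
\end{lem}

Recall that a rack solution is a solution of the form $s(a,b)=(b,\sigma_b(a))$ with all $\sigma_b$
bijective.

\begin{thm}\label{thm:rack}
Let $(X,r)$ be a finite bijective solution of the Yang--Baxter equation. Then there exist a rack
solution $(Y,s)$ and positive integers $m(y)$ for $y\in Y$, invariant under all $\sigma_b$ and with
sum $|X|$, such that for all $g\in R$ and $n\ge1$ the following properties hold:
\begin{enumerate}
\item a word $y_1\dotsm y_n\in Y^n$ has exactly $m(y_1)\dotsm m(y_n)$ preimages under $\pi_g$.
\item $\pi_gr_i=s_i\pi_g$ on $X^n$ for $1\le i<n$.
\item $\pi_g$ maps each $B_n$-orbit in $X^n$ bijectively onto a $B_n$-orbit in $Y^n$.
\end{enumerate}
\begin{proof}
For (1) we use an averaging argument from the theory of synchronizing automata \cite{Fr,Ka}. Fix
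$y\in Y$. Since $r$ is bijective, each letter equals $\lambda_x(z)$ for exactly $d$ pairs $(x,z)$.
Hence
\[\sum_{x\in X}|(g\lambda_x)^{-1}(y)|=d\,|g^{-1}(y)|\qquad\text{for all }g\in R.\]
If $|g^{-1}(y)|$ is maximal at $g$, it is therefore maximal at every $g\lambda_x$, and so on the
whole of $R$. Thus $m(y)=|g^{-1}(y)|$ does not depend on $g$. These numbers are positive and have
sum $d$. Choosing the letters of a preimage one at a time, we obtain (1).

The set $P=\lambda_e(X^2)$ is permuted by $r$, and $\lambda_{ew}(X^2)=P$ for all $w$. Any two words
$u,v\in P$ are compatible. Indeed, by Lemma~\ref{lem:image} we have $ew\in uM$ for some $w$, and
$v\in\lambda_{ew}(X^2)$ is compatible with $ew$. Define $J(x,y)=(x,\lambda_x(y))$. On $X^2$ we have,
for $g=\lambda_{ew}|_X$,
\[\pi_g=(g\times g)J=J\lambda_{ew}.\]
The second equality follows from \eqref{eq:cross} and
$\lambda_u\lambda_x=\lambda_{\lambda_u(x)}\lambda_{\rho_x(u)}$. By the first equality and
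Lemma~\ref{lem:inj}, $J$ is injective on $P$. By the second equality and (1), $J(P)=Y^2$. So
$s=Jr(J|_P)^{-1}$ is a permutation of $Y^2$, independent of $g$. By the definition of $J$ it has the
form $s(a,b)=(b,\sigma_b(a))$, and hence all $\sigma_b$ are bijective.

Since $\lambda_{ew}$ commutes with $r$, we get $\pi_gr=s\pi_g$ on $X^2$ for every $g\in R$. Now (2)
follows from \eqref{eq:cocycle}, as $\lambda_{xy}$ does not change when $r$ is applied to $xy$.
Because $\pi_g$ is surjective, $s$ satisfies the Yang--Baxter equation. Comparing the fibres over
$(a,b)$ and $s(a,b)$ gives $m(\sigma_b(a))=m(a)$. Finally, (3) follows from (2) and
Lemma~\ref{lem:inj}, since words in the same orbit are compatible.
\end{proof}
\end{thm}

The solution $(X,r)$ is left non-degenerate if and only if $Y=X$, that is, if and only if all
weights are equal to $1$. In this case one may take $g=\id$, and $(Y,s)$ is the rack solution of
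\cite[Proposition~2.2]{JKV}.

\section{The structure algebra of a bijective solution}\label{sec:5}

We keep the assumptions and notation of Section~\ref{sec:4} and put $A=M(Y,s)$. The weights extend
to a multiplicative function $m$ on $A$. By Theorem~\ref{thm:rack}, each $\pi_g$ induces a length
preserving map $\pi_g\colon M\to A$ satisfying \eqref{eq:cocycle}, under which $a\in A$ has exactly
$m(a)$ preimages. Moreover, Theorem~\ref{thm:rack}(3) and Lemma~\ref{lem:inj} show that
\begin{equation}\label{eq:inj}
\text{compatible elements }u,v\in M\text{ with }\pi_g(u)=\pi_g(v)\text{ in }A\text{ are equal.}
\end{equation}
By \cite[Lemma~2.5 and the proof of Theorem~2.7]{JKV}, there is $k\ge1$ such that the elements $y^k$
with $y\in Y$ are central in $A$, and $K[A]$ is a finite module over the subalgebra they generate.

\begin{prop}\label{prop:hilbert}
The Hilbert series of $K[M]$ equals $\sum_{a\in A}m(a)t^{|a|}$ and is a rational function. If
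$\mu=\max_{y\in Y}m(y)$ then some $\mu$ elements of $X$ freely generate a submonoid of $M$, and
\[\lim_{n\to\infty}|\{w\in M:|w|=n\}|^{1/n}=\mu.\]
\begin{proof}
The formula follows by counting preimages. The relations of $A$ preserve the number of letters of
each weight $j$, so these numbers define a multigrading of $K[A]$. By the Hilbert--Serre theorem,
the corresponding series in variables $t_j$ is a polynomial divided by
$\prod_{y\in Y}(1-t_{m(y)}^k)$. Substituting $t_j=jt$ proves rationality.

Choose $y$ with $m(y)=\mu$ and $g\in R$. By Lemma~\ref{lem:inj}, no two of the $\mu$ letters in
$g^{-1}(y)$ are compatible. By Lemma~\ref{lem:cancel}, distinct words of equal length in these
letters are not compatible either, so they are distinct in $M$. Thus the number of elements of
length $n$ in $M$ is at least $\mu^n$. It is at most $\mu^n$ times the corresponding number for $A$,
which grows polynomially.
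\end{proof}
\end{prop}

We obtain the converse of \cite[Theorem~4.5]{JKV}. The equivalence of the first two conditions below
is known; see \cite{CCS} and \cite[Theorem~3.1]{CJVV}.

\begin{thm}\label{thm:nondeg}
For a finite bijective solution $(X,r)$, with $M=M(X,r)$, and a field $K$, the following conditions
are equivalent:
\begin{enumerate}
\item $(X,r)$ is left non-degenerate.
\item $(X,r)$ is right non-degenerate.
\item $K[M]$ is a finite module over a commutative affine subalgebra.
\item $K[M]$ is left Noetherian.
\item $K[M]$ is right Noetherian.
\item $K[M]$ is a PI-algebra.
\item $\GK K[M]<\infty$.
\item No two elements of $X$ generate a free submonoid of rank two in $M$.
\end{enumerate}
\begin{proof}
By \cite[Theorem~4.5]{JKV}, condition (1) implies (3)--(7). Condition (3) implies (4) or (5), and
each of (4)--(7) implies (8) by Corollary~\ref{cor:noeth}. If (8) holds then $\mu=1$ by
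Proposition~\ref{prop:hilbert}, which gives (1). Finally, conjugating $r$ by the flip interchanges
(1) and (2) and replaces $M$ by its opposite monoid. As this does not affect (8), also (2) is
equivalent to (8).
\end{proof}
\end{thm}

\begin{thm}\label{thm:inv}
For a finite bijective solution $(X,r)$, with $M=M(X,r)$, and a field $K$, the following conditions
are equivalent:
\begin{enumerate}
\item $r^2=\id$.
\item $M$ is left cancellative.
\item $M$ is right cancellative.
\item $K[M]$ is prime.
\item $\gld K[M]<\infty$.
\end{enumerate}
If they hold then $K[M]$ is a Koszul algebra of global dimension $|Y|$, with Hilbert series
$\prod_{y\in Y}(1-m(y)t)^{-1}$.
\begin{proof}
By Theorem~\ref{thm:rack}, $r$ is involutive if and only if $s$ is. The solution $(Y,s)$ is
bijective and non-degenerate. So, by \cite[Remark~2.6, Theorems~2.8 and~4.6]{JKV}, condition (1) is
equivalent to each of the following: $A$ is the free abelian monoid on $Y$; $A$ is left
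cancellative; $\gld K[A]<\infty$. Fix $g\in R$.

$(1)\Longrightarrow(2)$. If $wu=wv$ in $M$ then $\pi_{g\lambda_w}(u)=\pi_{g\lambda_w}(v)$ by
\eqref{eq:cocycle} and cancellation in $A$. Hence $u=v$ by Lemma~\ref{lem:cancel} and
\eqref{eq:inj}.

$(2)\Longrightarrow(1)$. Let $ab=ac$ in $A$ and choose $w\in M$ with $\pi_g(w)=ab$. By
Theorem~\ref{thm:rack}(3), we may write $w=uv=u'v'$ with $\pi_g(u)=\pi_g(u')=a$,
$\pi_{g\lambda_u}(v)=b$ and $\pi_{g\lambda_{u'}}(v')=c$. Then $u=u'$ by \eqref{eq:inj}. So $v=v'$
and $b=c$. The equivalence of (1) and (3) follows by symmetry.

$(4)\Longrightarrow(2)$. If (2) fails then $xu=xv$ for some $x\in X$ and distinct $u,v\in M$. Put
$h=g\lambda_x$ and $z=g(x)^k$, a central element of $A$. Then $h\lambda_u=h\lambda_v$ and
$z\pi_h(u)=z\pi_h(v)$. Write $R=\{f_1,\dotsc,f_l\}$ and choose successively $w_1,\dotsc,w_l\in M$
with $\pi_{f_i\lambda_{w_1\dotsm w_{i-1}}}(w_i)=z$. By \eqref{eq:cocycle}, the element
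$w=w_1\dotsm w_l$ satisfies $\pi_f(w)\in zA$ for all $f\in R$. Therefore $\pi_h(uqw)=\pi_h(vqw)$ for
every $q\in M$. Since $xuqw=xvqw$, Lemma~\ref{lem:cancel} and \eqref{eq:inj} give $uqw=vqw$. Thus
$(u-v)K[M]w=0$, and $K[M]$ is not prime.

$(1)\Longrightarrow(4)$. Identify $A$ with the additive monoid $\mb{N}^Y$, ordered
lexicographically. Let $\alpha,\beta\in K[M]$ be non-zero and supported on elements of length at
most $l$. As the maps $\pi_f$ are surjective, there is $q=x_1\dotsm x_n\in eM$ such that any two
coordinates of $\pi_g(q)$ differ by more than $2l$. The letters $\lambda_{x_1\dotsm x_{i-1}}(x_i)$
are left divisors of $q$. So they are compatible with $e$, and lie in $Y$ by Lemma~\ref{lem:image}.
Let $c\in\mb{N}^Y$ be their sum. For $h\in R$ we then have $\pi_h(q)=h(c)$, where $h|_Y$ permutes
the coordinates. In particular, any two coordinates of $c$ differ by more than $2l$. Moreover,
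$h\lambda_q$ depends only on $h|_Y$, because $\lambda_q(X)=Y$.

Choose $u$ in the support of $\alpha$ with $\pi_g(u)$ maximal, and put $h=g\lambda_u$. Next choose
$v$ in the support of $\beta$ with $\pi_{h\lambda_q}(v)$ maximal. Suppose that $uqv=u'qv'$ for
$u',v'$ in the respective supports, and put $h'=g\lambda_{u'}$. Then
\[\pi_g(u)+h(c)+\pi_{h\lambda_q}(v)=\pi_g(u')+h'(c)+\pi_{h'\lambda_q}(v').\]
So $h(c)$ and $h'(c)$ differ by at most $2l$ in each coordinate, which forces $h|_Y=h'|_Y$. Hence
$h(c)=h'(c)$ and $h\lambda_q=h'\lambda_q$, and maximality yields $\pi_g(u)=\pi_g(u')$. Now $u=u'$ by
\eqref{eq:inj}, and $v=v'$ by (2). Thus $uqv$ has a non-zero coefficient in $\alpha q\beta$, and
$K[M]$ is prime.

$(1)\Longleftrightarrow(5)$. The global dimension of a connected graded algebra is the supremum of
the numbers $i$ with $\Tor_i(K,K)\ne0$ (see \cite{Be}). For $K[M]$ these spaces are the homology of
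the normalized bar complex. It has a basis of tuples $(w_1|\dotsb|w_i)$ of elements of
$M\setminus\{1\}$, and its differential is the alternating sum of the maps multiplying two adjacent
entries. So it is a direct sum of subcomplexes indexed by $w=w_1\dotsm w_i\in M$. The factorizations
of $w$ with factors of lengths $n_1,\dotsc,n_i$ are the orbits of
$B_{n_1}\times\dotsb\times B_{n_i}$ on $\mc{O}(w)$, and multiplying two adjacent entries amounts to
enlarging this subgroup. The same description applies to $K[A]$. By Theorem~\ref{thm:rack}, the
subcomplexes indexed by $w$ and by $\pi_g(w)$ are therefore isomorphic. As $\pi_g$ is surjective,
$\Tor^{K[M]}(K,K)$ and $\Tor^{K[A]}(K,K)$ are non-zero in the same bidegrees. In particular,
$\gld K[M]=\gld K[A]$, which proves the equivalence.

If (1) holds then $K[A]$ is a polynomial algebra in $|Y|$ variables. So the last assertion follows
from the preceding paragraph and Proposition~\ref{prop:hilbert}.
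\end{proof}
\end{thm}

In contrast to the non-degenerate case, ``prime'' cannot be replaced by ``a domain''.

\begin{ex}\label{ex:zero}
Let $X=\mb{F}_2^2$ and
\[r((p,q),(p',q'))=((p+q+p',q),(p',q'+q+p')).\]
Clearly $r^2=\id$. On a word $(p_1,q_1)(p_2,q_2)(p_3,q_3)$, both $r_1r_2r_1$ and $r_2r_1r_2$ add
$q_1+p_2+q_2+p_3$ to each of $p_1,p_2,q_2,q_3$ and fix $q_1,p_3$. So $(X,r)$ is an involutive
solution. Here $|Y|=2$ and both weights equal $2$. Hence $K[M]$ is a prime algebra of global
dimension $2$ with Hilbert series $(1-2t)^{-2}$. However, $a=(0,0)$, $b=(1,0)$ and $c=(1,1)$ satisfy
$ab=bc$ and $ac=bb$ in $M$, so that $(a+b)(b-c)=0$ in $K[M]$.
\end{ex}

\begin{rem}
Bijectivity cannot be omitted from Theorems~\ref{thm:nondeg} and \ref{thm:inv}. On a totally ordered
set with at least two elements, the solution $r(x,y)=(\min\{x,y\},\max\{x,y\})$ is degenerate and
not involutive, yet $K[M]$ is a commutative polynomial algebra \cite{Le}. For non-bijective finite
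solutions we do not know whether the Hilbert series is always rational, nor whether a finite
$\GK K[M]$ is always an integer.
\end{rem}

\end{document}
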